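\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\pivot}{\textnormal{\textsc{FindPivot}}}
\newcommand{\prepro}{\textnormal{\textsc{Preprocessing}}}
\newcommand{\Tab}{\mathrm{Table}}

\title{A Short Proof of Spectral Clustering in Birthday Paradox Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
How long does it take to name the cluster of one vertex in a graph made of $k$ expanders of size $\approx n/k$, each with inner conductance at least $\varphi$ and outer conductance at most $\epsilon$? Kapralov, Kochetkova and Wrzos-Kaminska showed that time $\approx\sqrt{n/k}$ suffices after $\approx\sqrt{nk}$ preprocessing, up to factors of about $n^{O((\epsilon/\varphi^2)\log(1/\epsilon))}$. Their oracle misclassifies roughly an $(\epsilon/\varphi^2)^{1/3}$ fraction of the vertices.

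We give a short proof of their theorem, with Cheeger's inequality as the only non-elementary input. Our oracle sends a vertex to the first member of a random list with which it has a large signed count of random walk collisions. One trace calculation shows that these counts are accurate on average over all pairs of vertices, and this is all the accuracy the oracle needs. The proof also gives better bounds: the misclassification rate drops to $O(\epsilon/\varphi^2)$, and the factor $\log(1/\epsilon)$ disappears from the exponent.
\end{abstract}

\section{Introduction}

A standard worst-case model for graph clustering assumes that the vertices of the input $G=(V,E)$ split into hidden clusters $C_1,\dots,C_k$ of comparable size. Each cluster induces a $\varphi$-expander and sends at most an $\epsilon$ fraction of its edges outside. A \emph{clustering oracle} inspects a small part of $G$ and then answers membership queries according to one fixed partition close to the hidden one. Throughout the paper we write
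\[
n=|V|,\qquad \gamma=\epsilon/\varphi^2 .
\]

Two samples from a set of size $n/k$ start to collide when their size reaches $\sqrt{n/k}$, which makes this the natural target for the query time. Kapralov, Kochetkova and Wrzos-Kaminska~\cite{KKW26} reached it. Their analysis is long, in large part because it identifies individual vertices and samples on which every estimate is accurate. The final guarantee, however, only counts misclassified vertices. This suggests the question:

\begin{center}
\fbox{\parbox{0.88\textwidth}{\centering Does the birthday paradox bound follow from one second moment estimate, summed over all pairs of vertices?}}
\end{center}

\paragraph{Our contribution.} We show that it does, and obtain the main theorem of~\cite{KKW26} in a stronger form.

\begin{thm}[Clustering oracle; informal version of Theorem~\ref{thm:main}]\label{thm:informal}
Clusterable graphs have a clustering oracle with misclassification rate $O(\gamma)$ and
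\begin{itemize}[nosep]
\item preprocessing time and space $\approx\sqrt{nk}\cdot n^{O(\gamma)}$,
\item query time $\approx\sqrt{n/k}\cdot n^{O(\gamma)}$.
\end{itemize}
\end{thm}

\paragraph{Prior work.} Collision counting for random walks originates in the expansion tester of Goldreich and Ron~\cite{GR11}. Czumaj, Peng and Sohler~\cite{CPS15} extended it to $k$ clusters. Chiplunkar et al.~\cite{CKK18} improved their tester and proved that telling one cluster from two takes $n^{1/2+\Omega(\epsilon)}$ queries. The oracles of Gluch et al.~\cite{GKLMS21}, Shen and Peng~\cite{SP23} and Shen et al.~\cite{SZPH26} estimate dot products of spectral embeddings. Their query times grow polynomially with $k$.

\paragraph{Comparison to \cite{KKW26}.} We keep the central idea of that paper: apply a polynomial with small coefficients to the random walk matrix, and estimate dot products of the resulting rows by signed collision counts. The rest of the argument is replaced as follows.

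\begin{center}
\begin{tabular}{p{0.46\textwidth}|p{0.44\textwidth}}
In \cite{KKW26} & Here\\ \hline
Chebyshev expansion of $(1-\epsilon x)^{-t}$ & A binomial tail and two union bounds\\
Well-spread sets, typical vertices, norm bounds for every walk distribution, three-way collisions & One bound in Frobenius norm\\
Group testing on a tree of sketches & A table indexed by walk endpoints\\
Similarity graph, components and pruning & First similar pivot; keep the $k$ most used\\
Hash functions for consistent answers & The same random words at every vertex
\end{tabular}
\end{center}

\paragraph{Matrix polynomials.} Our polynomial is the classical majority amplification polynomial (see, e.g., \cite{BNRW07}), evaluated at a power of the walk matrix. The closest construction that we know in this area is due to Kapralov and Kochetkova~\cite{KK26}. They use a weighted binomial filter in the Bernstein basis, and they also sample walk lengths at random with signs. Their theorem concerns the different task of comparing two vertices in the presence of arbitrary noise, and its exponent exceeds $1/2$ by $O(\log\log(1/\gamma)/\log(1/\gamma))$. Wrzos-Kaminska~\cite{Wrz26} refines the polynomial of~\cite{KKW26} in order to recover planted colorings.

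\paragraph{Additional related work.} Assigning a vertex to the first similar element of a random list is the idea behind min-hashing~\cite{Bro97} and the pivot algorithm for correlation clustering~\cite{ACN08}. Bonchi, Garc\'ia-Soriano and Kutzkov~\cite{BGK13} used pivots to answer local queries. Our comparison of cluster indicators with the top eigenspace is a trace form of the structure theorem of Peng, Sun and Zanetti~\cite{PSZ17}. We prove the versions of these facts that we use.

\section{Technical overview}\label{sec:overview}

\paragraph{Graph access model.} The graph is undirected and $d$-regular. Loops are allowed, so graphs of maximum degree $d$ are covered by padding. In unit time the algorithm can look up the $a$-th neighbor of a vertex or draw a uniformly random vertex or integer. Space is measured in machine words.

\begin{defn}[Clusterable graph]\label{def:clusterable}
Let $\epsilon>0$ and $\varphi\in(0,1]$. A partition $C_1,\dots,C_k$ of $V$ is a \emph{$(k,\varphi,\epsilon)$-clustering} if for all $i,j\in[k]$:
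\begin{itemize}[nosep]
\item $|E(S,C_i\setminus S)|\ge\varphi d|S|$ for every $S\subseteq C_i$ with $|S|\le|C_i|/2$;
\item $|E(C_i,V\setminus C_i)|\le\epsilon d|C_i|$;
\item $|C_i|\le\eta|C_j|$.
\end{itemize}
Here $\eta\ge1$ is a fixed constant, on which the algorithm and the $O(\cdot)$ notation may depend. In particular, $n/(\eta k)\le|C_i|\le\eta n/k$.
\end{defn}

\begin{defn}[Clustering oracle]
A \emph{$(k,\varphi,\epsilon)$-clustering oracle with misclassification rate $\rho$} is a randomized algorithm that receives $n,d,k,\varphi,\epsilon$ and access to a graph with a $(k,\varphi,\epsilon)$-clustering $C_1,\dots,C_k$. It answers all membership queries according to a single partition $\widehat C_1,\dots,\widehat C_k$ of $V$, whose parts may be empty. With probability at least $9/10$, some permutation $\pi$ of $[k]$ satisfies
\[
\sum_{i=1}^k|C_i\triangle\widehat C_{\pi(i)}|\le\rho n .
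\]
\end{defn}

We use $O^*$ to hide factors polynomial in $1/\gamma$ and $\log n$, as in~\cite{KKW26}.

\subsection{Estimating the cluster matrix}

The object that we estimate is the rank $k$ orthogonal projection
\[
Q=\sum_{i=1}^k\frac{\1_{C_i}\1_{C_i}^\top}{|C_i|}.
\]
Its entry $Q(x,y)$ is $\Theta(k/n)$ if $x$ and $y$ share a cluster, and $0$ otherwise. The lazy random walk matrix $M$ has $k$ eigenvalues in $[1-\epsilon,1]$, and all the others lie in $[0,1-\varphi^2/4]$. The following polynomial separates the two groups.

\begin{thm}\label{thm:poly}
Let $\gamma\le1/200$. In time $O^*(1)$ one can list the nonzero coefficients of a polynomial $p(z)=\sum_tc_tz^t$ with integer coefficients and degree $O^*(\varphi^{-2})$ such that
\begin{enumerate}[label=\textnormal{(\arabic*)},nosep]
\item $0\le p\le1$ on $[0,1]$;
\item $p\ge1-\gamma$ on $[1-\epsilon,1]$;
\item $p\le\gamma/n$ on $[0,1-\varphi^2/4]$;
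\item $\Lambda:=\sum_t|c_t|=O^*(n^{O(\gamma)})$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:poly}. Running $\approx\Lambda^2\sqrt{n/k}$ signed walks from each vertex gives a sparse unbiased estimate of $p(M)$. We multiply two independent estimates to get a matrix $K$, and show that $\E\|K-Q\|_F^2=O(\gamma k)$. Thresholding $K$ therefore decides whether two vertices share a cluster, with errors on only an $O(\gamma/k)$ fraction of all pairs.

\subsection{Finding the cluster of a vertex}

We draw a list of $O(k\log(1/\gamma))$ random vertices, called \emph{pivots}, and send $x$ to the first pivot that passes the threshold. If no test errs, all vertices of a cluster choose the same pivot, so pivots never need to be merged. The first pivot from the cluster of $x$ appears after $O(k)$ steps on average. Each step errs with probability $O(\gamma/k)$ for a random $x$, so the total error is $O(\gamma)$.

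A query cannot afford to examine the pivots one at a time. Instead we store their $\approx\sqrt{nk}$ walk endpoints in a table indexed by vertex. Each endpoint is uniform in $V$, so the $\approx\sqrt{n/k}$ walks from $x$ meet only $\approx\sqrt{nk}\cdot\sqrt{n/k}\,/\,n=1$ stored endpoints, up to the suppressed factors. We simply list these collisions.

\section{Preliminaries and Notation}

Fix a graph $G$ with a $(k,\varphi,\epsilon)$-clustering, and let $A$ be its adjacency matrix. The matrix $M=\frac12I+\frac1{2d}A$ is symmetric and doubly stochastic, with eigenvalues $1=\nu_1\ge\dots\ge\nu_n\ge0$. For $f\in\mathbb R^V$,
\begin{equation}\label{eq:form}
f^\top(I-M)f=\frac1{2d}\sum_{\{u,v\}\in E}(f(u)-f(v))^2 .
\end{equation}
We write $\1_x$ and $\1_C$ for indicator vectors, $\|\cdot\|_F$ for the Frobenius norm, and $\preceq$ for the positive semidefinite order.

\begin{thm}[Cheeger's inequality; see \cite{SJ89}]\label{thm:cheeger}
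Consider a $d$-regular graph, with loops allowed, in which every set $S$ of at most half the vertices has at least $\varphi d|S|$ outgoing edges. If $f$ sums to zero, then $\sum_{\{u,v\}\in E}(f(u)-f(v))^2\ge\frac12\varphi^2d\|f\|_2^2$.
\end{thm}

The resulting eigenvalue gap is standard~\cite{CKK18,GKLMS21}.

\begin{lemma}\label{lem:gap}
We have $\nu_i\ge1-\epsilon$ for $i\le k$ and $\nu_i\le1-\varphi^2/4$ for $i>k$. Moreover, $\Tr(Q(I-M))\le\epsilon k$.
\end{lemma}

\begin{proof}
A vector $f$ in the range of $Q$ takes a constant value $a_i$ on each $C_i$. By~\eqref{eq:form} and $(a-b)^2\le2a^2+2b^2$,
\[
f^\top(I-M)f\le\frac1d\sum_ia_i^2\,|E(C_i,V\setminus C_i)|\le\epsilon\|f\|_2^2 .
\]
Summing over an orthonormal basis of the range gives the trace bound.

A vector $f$ in the kernel of $Q$ sums to zero on each cluster. Drop the edges between clusters from~\eqref{eq:form}, and apply Theorem~\ref{thm:cheeger} to each $G[C_i]$ padded with loops. This gives $f^\top(I-M)f\ge\frac14\varphi^2\|f\|_2^2$. The range and kernel have dimensions $k$ and $n-k$, so the eigenvalue bounds follow from the Courant--Fischer theorem.
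\end{proof}

\section{Main Result}

\begin{thm}[Formal version of Theorem~\ref{thm:informal}]\label{thm:main}
For all $k\ge1$, $\epsilon>0$ and $\varphi\in(0,1]$, there is a $(k,\varphi,\epsilon)$-clustering oracle with misclassification rate $O(\gamma)$ and
\begin{itemize}[nosep]
\item preprocessing time and space $O^*\big(\varphi^{-2}\sqrt{nk}\cdot n^{O(\gamma)}\big)$,
\item query time $O^*\big(\varphi^{-2}\sqrt{n/k}\cdot n^{O(\gamma)}\big)$.
\end{itemize}
These bounds hold in the worst case, and queries use no randomness.
\end{thm}

\begin{remark}[On the parameters]
Theorem~4.1 of~\cite{KKW26} has misclassification rate $O(\gamma^{1/3}\log^2(1/\gamma))$. Its time and space bounds have the factor $n^{O(\gamma\log(1/\epsilon))}(1/\epsilon)^{O(\log(1/\gamma))}$ in place of our $\varphi^{-2}n^{O(\gamma)}$. For $\gamma\le1/2$ we have $\epsilon\le1/2$ and $\varphi^{-2}\le1/\epsilon\le(1/\epsilon)^{\log_2(1/\gamma)}$, so Theorem~\ref{thm:main} implies all of these bounds.

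For $\gamma>1/200$, a constant misclassification rate is permitted, and giving every vertex the same label achieves rate at most $2\le400\gamma$. We therefore assume $\gamma\le1/200$ from now on.
\end{remark}

\begin{defn}[Parameter settings]\label{def:params}
Take $p$, $c_t$ and $\Lambda$ from Theorem~\ref{thm:poly}. The number of walks $R$, the number of pivots $m$, the threshold $\theta$, the collision budget $T$ and the size $\ell$ of the test sample are
\[
R=\left\lceil\frac{\Lambda^2}{\gamma}\sqrt{\frac nk}\,\right\rceil,\qquad
m=\lceil\eta k\ln(1/\gamma)\rceil,\qquad
\theta=\frac{k}{2\eta n},\qquad
T=\frac{mR^2}{\gamma n},\qquad
\ell=\left\lceil\frac m{\gamma^2}\right\rceil .
\]
\end{defn}

Sections~\ref{sec:search} and~\ref{sec:prepro} describe the oracle. Sections~\ref{sec:K}--\ref{sec:labels} prove one lemma each, and Section~\ref{sec:wrap} combines them.

\subsection{Fast pivot search}\label{sec:search}

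We read a word $\omega\in[2d]^t$ as a list of instructions. A letter $a\le d$ means ``move to the $a$-th neighbor'', and a letter $a>d$ means ``stay''. Let $x\omega$ be the vertex reached from $x$. For a uniform $\omega\in[2d]^t$ we have $\Pr[x\omega=v]=M^t(x,v)$.

To draw a \emph{random word}, choose a length $t$ with probability $|c_t|/\Lambda$, and then choose $\omega\in[2d]^t$ uniformly. Its sign is $\sigma(\omega)=\sign(c_t)$. The oracle stores $2R$ independent random words $\omega_1,\dots,\omega_R,\omega'_1,\dots,\omega'_R$. They define, for all $x,y\in V$, the signed collision count
\begin{equation}\label{eq:K}
K(x,y)=\frac{\Lambda^2}{R^2}\sum_{a,b\in[R]}\sigma(\omega_a)\,\sigma(\omega'_b)\,\1\{x\omega_a=y\omega'_b\}.
\end{equation}

The oracle also stores pivots $y_1,\dots,y_m$ and a dictionary $\Tab$. The list $\Tab[v]$ consists of all pairs $(j,b)$ with $y_j\omega'_b=v$. Only nonempty lists are stored, together with their lengths.

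\begin{algorithm}[H]
\caption{$\pivot(x)$}\label{alg:pivot}
\begin{algorithmic}[1]
\State Compute $x\omega_1,\dots,x\omega_R$ and $N(x)\gets\sum_a|\Tab[x\omega_a]|$
\State \textbf{if} $N(x)>T$ \textbf{then return} $\bot$
\For{each $a\in[R]$ and each $(j,b)\in\Tab[x\omega_a]$}
\State Add $(\Lambda/R)^2\sigma(\omega_a)\sigma(\omega'_b)$ to $\mathrm{score}[j]$ \Comment{created with value $0$ on first use}
\EndFor
\State \Return the least $j$ with $\mathrm{score}[j]\ge\theta$, or $\bot$ if there is none
\end{algorithmic}
\end{algorithm}

Every score that is created ends up equal to $K(x,y_j)$, and $K(x,y_j)=0$ for all other $j$. So if $N(x)\le T$, the procedure returns the least $j$ with $K(x,y_j)\ge\theta$, whenever such a $j$ exists.

\subsection{Preprocessing}\label{sec:prepro}

Preprocessing builds the table. It then selects $k$ of the $m\ge k$ pivots, so that the oracle uses only $k$ labels.

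\begin{algorithm}[H]
\caption{\prepro}\label{alg:prepro}
\begin{algorithmic}[1]
\State Draw the $2R$ random words and, independently, $m$ independent uniform pivots $y_1,\dots,y_m\in V$
\State Build $\Tab$
\State Run $\pivot$ on $\ell$ fresh independent uniform vertices
\State $J\gets$ the $k$ indices in $[m]$ returned most often, with ties broken arbitrarily
\State Store a bijection $\mathrm{label}\colon J\to[k]$
\end{algorithmic}
\end{algorithm}

On query $x$, the oracle computes $j=\pivot(x)$. It answers $\mathrm{label}(j)$ if $j\in J$, and $1$ otherwise. The answer depends only on $x$, $G$ and the stored data, so the answers define a partition $\widehat C_1,\dots,\widehat C_k$.

\subsection{Analysis of the collision counts}\label{sec:K}

\begin{lemma}\label{lem:K}
$\E\|K-Q\|_F^2\le18\gamma k$.
\end{lemma}

\begin{proof}
Let $F=p(M)$. Lemma~\ref{lem:gap} and Theorem~\ref{thm:poly} give
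\begin{equation}\label{eq:trF}
\Tr F^4\le\Tr F^2\le k+n(\gamma/n)^2\le k+\gamma .
\end{equation}
They also give $I-F^2\preceq2\gamma I+4\varphi^{-2}(I-M)$. Indeed, $1-p(\nu_i)^2\le2\gamma$ for $i\le k$, and $1-p(\nu_i)^2\le1\le4\varphi^{-2}(1-\nu_i)$ for $i>k$. Taking the trace against $Q\succeq0$ and using $\Tr(Q(I-M))\le\epsilon k$ yields
\begin{equation}\label{eq:trQF}
\Tr(QF^2)\ge k-6\gamma k .
\end{equation}

For a random word $\omega$, let $Z_\omega$ be the $V\times V$ matrix whose row $x$ is $\Lambda\sigma(\omega)\1_{x\omega}^\top$. Each $M^t$ has column sums $1$, so
\begin{equation}\label{eq:uniform}
\sum_{x\in V}\Pr[x\omega=v]=1\qquad\text{for every }v\in V.
\end{equation}
Hence
\[
\E Z_\omega=\sum_tc_tM^t=F,\qquad
\E\big[Z_\omega^\top Z_\omega\big]=\Lambda^2\sum_{x\in V}\E\big[\1_{x\omega}\1_{x\omega}^\top\big]=\Lambda^2I .
\]
Neither identity requires walks from different vertices to be independent, which is why all vertices can share the same words.

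By~\eqref{eq:K}, $K=XY^\top$ for the independent matrices $X=\frac1R\sum_aZ_{\omega_a}$ and $Y=\frac1R\sum_bZ_{\omega'_b}$. Thus $\E K=F^2$. With $\alpha=\Lambda^2/R\le\gamma\sqrt{k/n}\le\gamma$, we also have
\[
\E[X^\top X]=\E[Y^\top Y]=(1-1/R)F^2+\alpha I .
\]
By independence and~\eqref{eq:trF},
\[
\E\|K\|_F^2=\Tr\big(\E[X^\top X]\,\E[Y^\top Y]\big)
\le\Tr F^4+2\alpha\Tr F^2+\alpha^2n
\le(k+\gamma)+4\gamma k+\gamma^2k\le k+6\gamma k .
\]
The term $\alpha^2n$ is where the birthday bound $R\approx\sqrt{n/k}$ enters. Finally, $\|Q\|_F^2=k$, so~\eqref{eq:trQF} gives
\[
\E\|K-Q\|_F^2=\E\|K\|_F^2-2\Tr(QF^2)+k\le18\gamma k .\qedhere
\]
\end{proof}

\subsection{Analysis of \pivot{} (Algorithm~\ref{alg:pivot})}

Let $j_i$ be the least $j\in[m]$ with $y_j\in C_i$, and set $j_i=\infty$ if there is none. Call $x\in C_i$ \emph{good} if $\pivot(x)=j_i$; in particular, this requires $j_i<\infty$. Let $B$ be the set of vertices that are not good.

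\begin{lemma}\label{lem:pivot}
$\E|B|\le74\eta^3\gamma n$.
\end{lemma}

\begin{proof}
Call an ordered pair $(x,y)$ \emph{wrong} if exactly one of the statements ``$K(x,y)\ge\theta$'' and ``$x$ and $y$ share a cluster'' is true. Every entry of $Q$ is either $0$ or at least $2\theta$, so a wrong pair has $|K(x,y)-Q(x,y)|\ge\theta$. Let $w_x$ be the number of $y\in V$ for which $(x,y)$ is wrong. This number depends on the words but not on the pivots. By Lemma~\ref{lem:K},
\begin{equation}\label{eq:wrong}
\E\sum_{x\in V}w_x\le\frac{18\gamma k}{\theta^2}=\frac{72\eta^2\gamma n^2}{k}.
\end{equation}
A vertex $x\in C_i$ is good unless one of the following three events occurs.

\emph{The budget is exceeded: $N(x)>T$.} By~\eqref{eq:uniform}, each $y_j\omega'_b$ is uniform in $V$, and it is independent of each $x\omega_a$. Hence $\E N(x)=mR^2/n=\gamma T$. By Markov's inequality, this event has probability at most $\gamma$.

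\emph{No pivot lies in $C_i$.} This has probability $(1-|C_i|/n)^m\le e^{-m/(\eta k)}\le\gamma$.

\emph{For some $j\le\min(j_i,m)$, the pair $(x,y_j)$ is wrong.} Fix the words. The event $j\le j_i$ says that $y_1,\dots,y_{j-1}\notin C_i$, so it is independent of $y_j$. The conditional probability of the third event is therefore at most
\[
\sum_{j\ge1}\Big(1-\frac{|C_i|}{n}\Big)^{j-1}\frac{w_x}{n}=\frac{w_x}{|C_i|}\le\frac{\eta k}{n}\,w_x .
\]

Summing over $x$ and applying~\eqref{eq:wrong} gives $\E|B|\le2\gamma n+72\eta^3\gamma n$.
\end{proof}

\subsection{Analysis of \prepro{} (Algorithm~\ref{alg:prepro})}\label{sec:labels}

\begin{lemma}\label{lem:labels}
Fix the words and the pivots. In expectation over the test sample,
\[
\E\min_\pi\sum_{i=1}^k|C_i\triangle\widehat C_{\pi(i)}|\le4|B|+4\gamma n .
\]
\end{lemma}

\begin{proof}
For $j\in[m]$, let $q_j$ be the fraction of $V$ on which $\pivot$ returns $j$, and let $\widehat q_j$ be the corresponding fraction of the test sample. Put $\Delta=\sum_j|\widehat q_j-q_j|$. Since $\widehat q_j$ has mean $q_j$ and variance at most $q_j/\ell$, Cauchy--Schwarz gives
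\[
\E\Delta\le\sum_{j=1}^m\sqrt{q_j/\ell}\le\sqrt{m/\ell}\le\gamma .
\]
Let $J^*$ be the set of finite indices $j_i$. It has at most $k$ elements, and it contains the pivot index of every good vertex. By the choice of $J$,
\[
\sum_{j\in J}q_j\ \ge\ \sum_{j\in J}\widehat q_j-\Delta\ \ge\ \sum_{j\in J^*}\widehat q_j-\Delta\ \ge\ \sum_{j\in J^*}q_j-2\Delta\ \ge\ 1-\frac{|B|}{n}-2\Delta .
\]
So at most $|B|+2\Delta n$ vertices have $\pivot(x)\notin J$.

The finite indices $j_i$ are distinct, so there is a permutation $\pi$ with $\pi(i)=\mathrm{label}(j_i)$ whenever $j_i\in J$. A good vertex $x\in C_i$ with $\pivot(x)\in J$ receives the label $\pi(i)$. At most $2|B|+2\Delta n$ other vertices remain, and each contributes at most $2$ to the sum of symmetric differences.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:wrap}

\begin{proof}
By Lemmas~\ref{lem:pivot} and~\ref{lem:labels}, the expectation of $\min_\pi\sum_i|C_i\triangle\widehat C_{\pi(i)}|$ is at most $300\eta^3\gamma n$. By Markov's inequality, this quantity is at most $3000\eta^3\gamma n$ with probability at least $9/10$.

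For the running time, Theorem~\ref{thm:poly} and Definition~\ref{def:params} give
\[
R=O^*\big(\sqrt{n/k}\cdot n^{O(\gamma)}\big),\qquad m,\ell=O^*(k),\qquad T=O^*(\Lambda^4)=O^*\big(n^{O(\gamma)}\big).
\]
Each word has length $O^*(\varphi^{-2})$. We keep $\Tab$ and the scores in balanced search trees, so each dictionary or arithmetic operation costs $O^*(1)$.

A query follows $R$ words and processes at most $T$ collisions, in time $O^*(\varphi^{-2}R+T)$. Preprocessing draws $2R$ words, follows $R$ of them from each of the $m$ pivots, and makes $\ell$ calls to $\pivot$. Its time, and hence its space, is $O^*(k(\varphi^{-2}R+T))$. These are the claimed bounds.
\end{proof}

\begin{remark}[Approximate knowledge of $k$]
The exact value of $k$ is needed only to choose $J$. If $k$ is known up to a constant factor, we can use the estimate in Definition~\ref{def:params} and enlarge $\eta$ by that factor. Lemmas~\ref{lem:K} and~\ref{lem:pivot} then hold with larger constants. Thus $\pivot$ alone is a consistent labeling that agrees with the clustering, up to renaming, on all but $O(\gamma n)$ vertices in expectation.
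\end{remark}

\appendix

\section{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

\begin{proof}
Set $s=\lfloor1/(8\epsilon)\rfloor$ and $r=\lceil128\gamma\ln n+\log_2(1/\gamma)\rceil$. Define
\[
h(u)=\sum_{j=r}^{2r}\binom{2r}{j}u^j(1-u)^{2r-j},\qquad p(z)=h(z^s).
\]
For $u\in[0,1]$, the value $h(u)$ is the probability that $2r$ independent coins of bias $u$ show at least $r$ heads. This proves (1). There are at most $4^r$ sets of $r$ coins. A union bound over these sets, once for heads and once for tails, gives
\[
h(u)\le(4u)^r,\qquad 1-h(u)\le\big(4(1-u)\big)^r .
\]

If $z\in[1-\epsilon,1]$, then $1-z^s\le s\epsilon\le1/8$. Hence $1-p(z)\le2^{-r}\le\gamma$, which proves (2).

Since $\epsilon\le\gamma\le1/200$, we have $s\ge1/(16\epsilon)$ and $4\le e^{1/(128\gamma)}$. So for $z\in[0,1-\varphi^2/4]$,
\[
4z^s\le4e^{-s\varphi^2/4}\le4e^{-1/(64\gamma)}\le e^{-1/(128\gamma)} .
\]
Hence $p(z)\le e^{-r/(128\gamma)}\le\gamma/n$, where the last step uses $128\gamma\le1$. This proves (3).

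The coefficients of $u^j(1-u)^{2r-j}$ have absolute values summing to $2^{2r-j}$. Therefore
\[
\Lambda\le\sum_{j=0}^{2r}\binom{2r}{j}2^{2r-j}=9^r=n^{O(\gamma)}\gamma^{-O(1)},
\]
which proves (4). Finally, $\deg p\le2rs\le r/(4\gamma\varphi^2)=O^*(\varphi^{-2})$. The nonzero coefficients of $p$ are those of $h$, and they can be computed in time $r^{O(1)}=O^*(1)$.
\end{proof}

\end{document}
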